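\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\def\OO{\mathcal O}
\def\mm{\mathfrak m}
\def\eps{\varepsilon}
\def\lra{\longrightarrow}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\title[On the Severi inequality]{On the Severi inequality in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective $n$-fold of general type and of maximal Albanese dimension.
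The Severi inequality $\vol(X)\geq 2\cdot n!\,\chi(\omega_X)$ is known in characteristic zero,
and for surfaces in every characteristic.
We prove that in characteristic two it fails already for fourfolds, and in every dimension $n\geq 4$.
For even $n$ our examples satisfy $\vol(X)=2^n\chi(\omega_X)$.
We also show that the ratios $\vol(X)/\chi(\omega_X)$ of such fourfolds are dense in the interval $[16,48]$.
\end{abstract}

\maketitle

\section{Introduction}
All varieties in this paper are defined over an algebraically closed field $k$.
A smooth projective variety $X$ of dimension $n$ has maximal Albanese dimension
if its Albanese map is generically finite onto the image.
Equivalently, some morphism from $X$ to an abelian variety has this property.
We are concerned with two invariants of $X$, its volume and the Euler characteristic of its canonical sheaf:
\begin{equation}\label{eqn-invariants}
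\left\{\begin{aligned}
\vol(X)&=\limsup_{m\to\infty}\frac{h^0(X,\,\omega_X^{\otimes m})}{m^n/n!},\\
\chi(\omega_X)&=(-1)^n\chi(\OO_X).
\end{aligned}\right.
\end{equation}
The variety $X$ is of general type when $\vol(X)>0$.
When $\chi(\omega_X)>0$, we call
$$\lambda(X)=\frac{\vol(X)}{\chi(\omega_X)}$$
the slope of $X$. Over the complex numbers, the basic restriction on the slope is the Severi inequality.

\begin{theorem}[Pardini, Barja, Zhang, \cite{pardini-05,barja-15,zhang-14}]\label{thm-severi}
Let $X$ be a smooth complex projective $n$-fold of general type and of maximal Albanese dimension. Then
\begin{equation}\label{eqn-severi}
\vol(X)\geq 2\cdot n!\,\chi(\omega_X).
\end{equation}
\end{theorem}

Equality is attained by double covers of abelian varieties branched along smooth ample divisors.
Barja, Pardini and Stoppino \cite{bps-20} found larger constants under further assumptions on the Albanese map.
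The statement of Theorem \ref{thm-severi} makes sense over any $k$, and one is led to the following problem.

\begin{problem}\label{problem}
Does \eqref{eqn-severi} hold in positive characteristic?
\end{problem}

For surfaces the answer is yes, by a theorem of Yuan and Zhang \cite{yuan-zhang-14}.
Gu, Sun and Zhou \cite{gu-sun-zhou} then showed that in every characteristic, two included,
equality holds exactly when the canonical model is a flat double cover of an abelian surface.
Surfaces with slope close to $4$ were studied by Conti \cite{conti}.
In higher dimension, the proofs of Theorem \ref{thm-severi} bound a space of sections,
and pass to $\chi(\omega_X)$ by generic vanishing.
This last step is not available in positive characteristic (cf. \cite{hacon-kovacs,filipazzi}).
Baudin \cite{baudin} has recovered one consequence of generic vanishing,
the inequality $\chi(\omega_X)\geq 0$, for weakly ordinary varieties.

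Our first theorem answers Problem \ref{problem} in the negative in every dimension from four on.

\begin{theorem}\label{thm-main-1}
Assume that $k$ has characteristic two, and let $n\geq 4$.
There is a smooth projective $n$-fold $X$ over $k$, of general type and of maximal Albanese dimension, with $\chi(\omega_X)>0$ and
\begin{equation}\label{eqn-main-1}
\lambda(X)=\left\{\begin{aligned}
&2^n,&\quad&\text{if $n$ is even};\\
&n\cdot 2^n,&&\text{if $n$ is odd}.
\end{aligned}\right.
\end{equation}
In particular, $X$ violates \eqref{eqn-severi}.
\end{theorem}

Thus a lower bound on the slope that is valid in all characteristics can grow at most exponentially with $n$.
For fourfolds we obtain the slope $16$ where \eqref{eqn-severi} predicts at least $48$,
and for fivefolds we obtain $160$ against $240$.
Our second theorem says that the examples fill the whole range in between.

\begin{theorem}\label{thm-main-2}
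Assume that $k$ has characteristic two.
Let $S_n$ be the set of slopes of smooth projective $n$-folds over $k$
of general type and of maximal Albanese dimension with $\chi(\omega_X)>0$.
\begin{enumerate}
\item[(i)] The closure of $S_4$ contains $[16,48]$.
\item[(ii)] The closure of $S_5$ contains $[160,240]$.
\end{enumerate}
\end{theorem}

The Albanese maps of our examples are inseparable,
while the Albanese varieties in Theorem \ref{thm-main-1} can be chosen ordinary.
We do not treat Problem \ref{problem} for threefolds or in odd characteristic.

\vspace{2mm}
The examples are quotients by inseparable double covers,
whose invariants we split into a global part and a sum of local contributions.
Let us explain the mechanism on a product $V$ of $n$ elliptic curves.
We construct a vector field $D$ with $D^2=0$, with coefficients in an ample line bundle $L$, and with only isolated zeros.
Its zeros are removed by $L^n$ blow-ups of points, after which the quotient is smooth of volume $L^n/2$.
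Each blow-up leaves the volume unchanged and adds $2^{-n-1}$ to the Euler characteristic of the structure sheaf of the quotient.
Unlike the usual terms in the Riemann--Roch formula, this contribution has no factorial in its denominator.

Several ingredients are classical.
Quotients by vector fields go back to Rudakov--Shafarevich \cite{rudakov-shafarevich} and Ekedahl \cite{ekedahl}.
Hirokado \cite{hirokado-a} resolved $2$-closed vector fields on surfaces by blowing up points,
and Liedtke \cite{liedtke} used this to study inseparable quotients of products of two curves.
The two rounds of blow-ups used below appear there in dimension two.
The vector field $\sum(z_i^p-z_i)\,\partial/\partial z_i$, which we meet for $p=2$ on the first exceptional divisors,
is the one in Hirokado's construction \cite{hirokado-b}.
What we add is the global vector field of Lemma \ref{lem-existence}, which has as many isolated zeros as the Chern classes allow,
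and the computation of the invariants of its quotient in all dimensions.

\vspace{2mm}
Section \ref{sec-main} derives both theorems from two lemmas.
The first of them, on the existence of the vector field, is proved in Section \ref{sec-fields}.
The second, on the invariants of the quotient, is proved in Section \ref{sec-double}.
Section \ref{sec-examples} contains numerical examples.

\section{Proof of the main theorems}\label{sec-main}
From now on $k$ has characteristic two.
For a smooth variety $V$, we write $F:\,V\to V^{(2)}$ for the $k$-linear Frobenius morphism.
It is a homeomorphism of degree $2^{\dim V}$, and it identifies $\OO_{V^{(2)}}$ with the subring of squares in $\OO_V$.
Every derivation vanishes on this subring.

\begin{definition}\label{def-admissible}
Let $V$ be a smooth projective variety of dimension $n\geq 2$, let $H$ be a line bundle on $B=V^{(2)}$, and put $L=F^*H$.
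A local trivialization of $H$ turns a section $D\in H^0(V,\,T_V\otimes L)$ into a derivation of $\OO_V$.
We call $D$ \emph{admissible} if, in such trivializations,
\begin{enumerate}
\item[(i)] $D\circ D=0$;
\item[(ii)] $D$ has finitely many zeros, and at each zero $P$ there is a regular system of parameters $x_1,\dots,x_n$ with
\begin{equation}\label{eqn-normal-form}
D(x_i)\equiv x_i^2 \pmod{\mm_P^4},\qquad 1\leq i\leq n.
\end{equation}
\end{enumerate}
Another trivialization replaces $D$ by $cD$, with $c$ a unit of $\OO_B$.
This preserves (i) because $D(c)=0$, and it preserves (ii) after replacing $x_i$ by $c(P)x_i$.
\end{definition}

\begin{definition}\label{def-eps}
The operator $P(m)\mapsto P(m)+P(m+1)$ on $\mathbb Q[m]$ preserves degrees and doubles leading coefficients, so it is bijective.
For $Q\in\mathbb Q[m]$ we set
$$\eps(Q)=P(0),\qquad\text{where $P\in\mathbb Q[m]$ and }P(m)+P(m+1)=Q(m).$$
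Then $\eps$ is a linear form on $\mathbb Q[m]$.
\end{definition}

The values of $\eps$ that we need here, computed in Lemma \ref{lem-eps}, are
\begin{equation}\label{eqn-eps-values}
\eps(1)=\frac12,\qquad \eps(m)=-\frac14,\qquad \eps(m^3)=\frac18,\qquad \eps(m^{2j})=0\quad(j\geq 1).
\end{equation}

\begin{lemma}\label{lem-existence}
Let $n\geq 2$, $\gamma\geq 0$ and $h\geq 3\gamma+3$ be integers, and let $C$ be a smooth projective curve of genus $\gamma+1$.
Put $V=C^n$ and $B=V^{(2)}$, and let $H$ be the exterior product of $n$ line bundles of degree $h$ on $C^{(2)}$.
\begin{enumerate}
\item[(i)] One has $\omega_V\cong F^*\Theta$, where $\Theta$ is an exterior product of $n$ line bundles of degree $\gamma$ on $C^{(2)}$.
\item[(ii)] There is an admissible section of $T_V\otimes F^*H$ whose zero set consists of exactly
\begin{equation}\label{eqn-N}
N=\sum_{j=0}^n\frac{n!}{j!}\,(-\gamma)^j\,h^{n-j}
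\end{equation}
points.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem-quotient}
In the setting of Definition \ref{def-admissible}, let $D$ be admissible and let $N$ be the number of points in its zero set.
Assume that $\omega_V\cong F^*\Theta$ for a line bundle $\Theta$ on $B$ such that $\Theta\otimes H$ is ample.
Then there are a smooth projective $n$-fold $X$ and a generically finite surjective morphism $a:\,X\to B$ with
\begin{align}
\vol(X)&=2^{n-1}\,(\Theta+H)^n,\label{eqn-vol}\\
\chi(\OO_X)&=\eps\big(\chi(V,\,L^{\otimes m})\big)+\frac N2.\label{eqn-chi}
\end{align}
Moreover, $X$ is dominated by a smooth variety birational to $V$.
\end{lemma}

These two lemmas are proved in Sections \ref{sec-pf-existence} and \ref{sec-pf-quotient}.
Together they give a two-parameter family of varieties in each dimension.

\begin{proposition}\label{prop-family}
Let $n\geq 2$, $\gamma\geq 0$ and $h\geq 3\gamma+3$ be integers.
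There is a smooth projective $n$-fold $X=X_n(\gamma,h)$ of general type and of maximal Albanese dimension with
\begin{equation}\label{eqn-family}
\left\{\begin{aligned}
\vol(X)&=2^{n-1}\,n!\,(h+\gamma)^n,\\
\chi(\OO_X)&=\eps\big((2hm-\gamma)^n\big)+\frac12\sum_{j=0}^n\frac{n!}{j!}\,(-\gamma)^j\,h^{n-j}.
\end{aligned}\right.
\end{equation}
\end{proposition}
\begin{proof}
Take $V$, $H$, $\Theta$ and $D$ from Lemma \ref{lem-existence}.
The bundle $\Theta\otimes H$ has degree $h+\gamma$ on each factor, so it is ample and $(\Theta+H)^n=n!\,(h+\gamma)^n$.
The bundle $L$ has degree $2h$ on each factor, so $\chi(V,L^{\otimes m})=(2hm-\gamma)^n$ by Riemann--Roch and the K\"unneth formula.
Lemma \ref{lem-quotient} now gives a variety $X$ satisfying \eqref{eqn-family}.
It is of general type because its volume is positive.
Since $C^{(2)}$ has positive genus, $B$ embeds into an abelian variety.
As $X\to B$ is generically finite, $X$ has maximal Albanese dimension.
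\end{proof}

To reach the odd dimensions, let $\Gamma$ be a smooth projective curve of genus two,
and let $X'$ be of general type and of maximal Albanese dimension, with $\dim X'=n-1$.
Then $X'\times\Gamma$ has the same two properties.
Since $h^0(\Gamma,\omega_\Gamma^{\otimes m})=2m-1$ for $m\geq 2$ and $\chi(\omega_\Gamma)=1$, the K\"unneth formula gives
\begin{equation}\label{eqn-product}
\vol(X'\times\Gamma)=2n\cdot\vol(X'),\qquad \chi(\omega_{X'\times\Gamma})=\chi(\omega_{X'}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main-1}]
Suppose first that $n$ is even, and take $X=X_n(0,h)$ with $h\geq 3$.
We have $\eps(m^n)=0$ by \eqref{eqn-eps-values}, so \eqref{eqn-family} becomes
$$\vol(X)=2^{n-1}\,n!\,h^n,\qquad \chi(\omega_X)=\chi(\OO_X)=\frac12\,n!\,h^n.$$
Hence $\lambda(X)=2^n$. This is less than $2\cdot n!$, because $2^n<n!$ for $n\geq 4$.

If $n\geq 5$ is odd, take $X=X_{n-1}(0,h)\times\Gamma$. By \eqref{eqn-product},
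\[\lambda(X)=2n\cdot 2^{n-1}<2n\cdot(n-1)!=2\cdot n!.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main-2}]
For $n=4$, the formulas \eqref{eqn-eps-values} and \eqref{eqn-N} give
$$\begin{aligned}
\eps\big((2hm-\gamma)^4\big)&=-4h^3\gamma+2h\gamma^3+\tfrac12\gamma^4,\\
\tfrac12N&=12h^4-12h^3\gamma+6h^2\gamma^2-2h\gamma^3+\tfrac12\gamma^4.
\end{aligned}$$
Therefore $X=X_4(\gamma,h)$ satisfies
\begin{equation}\label{eqn-fourfolds}
\vol(X)=192\,(h+\gamma)^4,\qquad \chi(\omega_X)=12h^4-16h^3\gamma+6h^2\gamma^2+\gamma^4.
\end{equation}
Consider the function
$$\varphi(\tau)=\frac{192\,(1+\tau)^4}{12-16\tau+6\tau^2+\tau^4},\qquad 0\leq\tau\leq\frac14,$$
whose denominator is positive on this interval.
A rational number $\tau\in[0,1/4]$ can be written as $\gamma/h$ with $h\geq 12$.
Then $h-3\gamma\geq h/4\geq 3$, so $X_4(\gamma,h)$ exists and has slope $\varphi(\tau)$.
The function $\varphi$ is continuous, with $\varphi(0)=16$ and $\varphi(1/4)=8000/143>48$.
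This proves (i).
By \eqref{eqn-product}, $S_5$ contains $10\cdot S_4$, and (ii) follows.
\end{proof}

\begin{remarks}
(i) Let $X=X_n(0,h)$ be built from the elliptic curve $C$.
By the last assertion of Lemma \ref{lem-quotient}, $\Alb(X)$ is a quotient of $C^n$.
It also maps onto $B$, so it is isogenous to $C^n$.
If $C$ and $\Gamma$ are ordinary, the examples in Theorem \ref{thm-main-1} therefore have ordinary Albanese varieties.

(ii) We do not know whether $16$ is the infimum of $S_4$.
\end{remarks}

\section{Vector fields on products of curves}\label{sec-fields}
A general section of $T_V\otimes L$ has isolated zeros if $L$ is positive enough, but it does not have square zero.
A sum of rational vector fields pulled back from the factors can be made to have square zero,
but for $n\geq 3$ the associated section vanishes along the pairwise intersections of their polar divisors.
We obtain both properties at once by letting the coefficients be general sections on $V^{(2)}$.

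\subsection{Preliminaries}\label{sec-pre}
We recall the canonical theta characteristic of a curve in characteristic two (cf. \cite{mumford-71}).
Let $C$ be a smooth projective curve of genus $\gamma+1$, and put
$$\theta=F_*\OO_C\big/\OO_{C^{(2)}}.$$
If $t$ is a uniformizer at a point of $C$, then $t^2$ is a uniformizer at its image,
and $1,t$ is a local basis of $F_*\OO_C$.
Hence $\theta$ is a line bundle, locally generated by the class of $t$.
The differential $d$ is $\OO_{C^{(2)}}$-linear and kills $1$. It therefore induces an isomorphism
\begin{equation}\label{eqn-theta}
F^*\theta\overset{\sim}{\lra}\omega_C,\qquad t\mapsto dt.
\end{equation}
In particular $\deg\theta=\gamma$.

We also use the following case of Lang's theorem \cite{lang}.
For a matrix $U$, let $U^{(2)}$ be obtained by squaring each entry.
Then for every $A\in {\rm GL}_n(k)$ there is $U\in{\rm GL}_n(k)$ with
\begin{equation}\label{eqn-lang}
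U^{-1}A\,U^{(2)}=I.
\end{equation}

\subsection{Proof of Lemma \ref{lem-existence}}\label{sec-pf-existence}
Let $\theta_i$ be the pull-back of $\theta$ under the $i$-th projection of $B=(C^{(2)})^n$.
By \eqref{eqn-theta}, assertion (i) holds with $\Theta=\theta_1\otimes\cdots\otimes\theta_n$, and
$$T_V\otimes F^*H\cong\bigoplus_{i=1}^nF^*\big(H\otimes\theta_i^{-1}\big).$$
Each $H\otimes\theta_i^{-1}$ is an exterior product of line bundles of degree at least $h-\gamma\geq 2(\gamma+1)+1$, so it is very ample.
Bertini's theorem for very ample systems is valid in any characteristic.
Hence general sections
$$s_i\in H^0\big(B,\,H\otimes\theta_i^{-1}\big),\qquad 1\leq i\leq n,$$
have a finite and reduced scheme of common zeros.
For distinct indices $i_1,\dots,i_j$ one has $\theta_{i_1}\cdots\theta_{i_j}\cdot H^{n-j}=(n-j)!\,\gamma^jh^{n-j}$.
So the number of common zeros is
$$\prod_{i=1}^n(H-\theta_i)=\sum_{j=0}^n\binom nj(n-j)!\,(-\gamma)^jh^{n-j}=N.$$
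Define $D=(F^*s_1,\dots,F^*s_n)$. Since $F$ is bijective, the zero set of $D$ has $N$ points.
We show that $D$ is admissible.

Fix $P\in V$, and let $t_i$ be a uniformizer at the $i$-th coordinate of $P$.
Trivialize $H$ near $F(P)$, and trivialize $\theta_i$ by the class of $t_i$.
Then the $s_i$ become elements of $\OO_{B,F(P)}$, and by \eqref{eqn-theta}
$$D=\sum_{i=1}^ns_i\,\frac{\partial}{\partial t_i}.$$
In characteristic two, $D\circ D$ is again a derivation.
It sends $t_i$ to $D(s_i)$, which is zero because $s_i$ is a square in $\OO_V$.
Thus $D\circ D=0$.

Now let $P$ be a zero of $D$.
Both $s_1,\dots,s_n$ and $t_1^2,\dots,t_n^2$ are regular systems of parameters of $\OO_{B,F(P)}$,
and the square of the maximal ideal of this ring lies in $\mm_P^4$.
Hence there is an invertible matrix $A=(a_{ij})$ over $k$ with
$$D(t_i)=s_i\equiv\sum_{j=1}^na_{ij}\,t_j^2\pmod{\mm_P^4}.$$
Choose $U$ as in \eqref{eqn-lang}, and define the column vector $x=(x_i)$ by $t=Ux$.
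Then $t^{(2)}=U^{(2)}x^{(2)}$, and
$$D(x)=U^{-1}D(t)\equiv U^{-1}A\,U^{(2)}x^{(2)}=x^{(2)}\pmod{\mm_P^4}.$$
This is \eqref{eqn-normal-form}.
\qed

\section{Inseparable double covers}\label{sec-double}
Section \ref{sec-smooth} describes the quotient by a vector field without zeros.
Section \ref{sec-resolution} removes the zeros of an admissible vector field,
and Section \ref{sec-local} computes the contribution of one blow-up.
The three are combined in Section \ref{sec-pf-quotient}.

\subsection{Invariants of a smooth quotient}\label{sec-smooth}
The smoothness of the quotient and the formula for its canonical sheaf are standard (cf. \cite{rudakov-shafarevich,ekedahl}).
We give the short proof in our situation, since it also yields the Euler characteristic.

\begin{lemma}\label{lem-smooth}
Let $W$ be a smooth projective variety, $\Lambda$ a line bundle on $W$,
and $\widetilde D$ a nowhere vanishing section of $T_W\otimes\Lambda$.
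Assume that at the generic point $\widetilde D$ is proportional to a non-zero derivation $D$ of $k(W)$ with $D\circ D=0$.
Then the Frobenius morphism of $W$ factors as $W\overset{\pi}\lra X\lra W^{(2)}$,
where $X$ is a smooth projective variety, $\pi$ is finite and flat of degree two, and
\begin{equation}\label{eqn-smooth}
\pi^*\omega_X\cong\omega_W\otimes\Lambda,\qquad \chi(\OO_X)=\eps\big(\chi(W,\,\Lambda^{\otimes m})\big).
\end{equation}
\end{lemma}
\begin{proof}
View $\widetilde D$ as a derivation $\OO_W\to\Lambda$.
Its kernel is a coherent $\OO_{W^{(2)}}$-subalgebra of $\OO_W$.
Let $X$ be its relative spectrum, a projective variety, and let $\pi:\,W\to X$ be the induced finite homeomorphism.

Suppose that $\delta$ is a derivation of a ring $R$ of characteristic two, with $\delta\circ\delta=0$ and $\delta(t)=1$ for some $t\in R$.
For $g\in R$, both $\delta(g)$ and $g+t\,\delta(g)$ are killed by $\delta$. It follows that
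\begin{equation}\label{eqn-basis}
R=\ker\delta\,\oplus\,t\cdot\ker\delta.
\end{equation}
We apply this first to $R=k(W)$, $\delta=D$ and $t=g/D(g)$, where $g$ is any element with $D(g)\neq0$.
We find that $[k(W):k(X)]=2$.

Next let $w\in W$.
As $\widetilde D$ does not vanish at $w$, there is $t\in\OO_{W,w}$ such that $\widetilde D(t)$ generates $\Lambda$ at $w$.
Then $\delta=\widetilde D/\widetilde D(t)$ is a derivation of $\OO_{W,w}$ with $\delta(t)=1$.
The derivation $\delta\circ\delta$ kills $t$ and $k(X)$, which together generate $k(W)$, so it is zero.
By \eqref{eqn-basis}, the elements $1,t$ form a basis of $\OO_{W,w}$ over $\OO_{X,\pi(w)}$.
Hence $\pi$ is flat of degree two.
Regularity descends along flat local homomorphisms \cite[Theorem\,23.7]{matsumura}, so $X$ is smooth.

The sheaf $M=\pi_*\OO_W/\OO_X$ is a line bundle, locally generated by the class of $t$,
and $\widetilde D$ induces an isomorphism $\pi^*M\cong\Lambda$.
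The inclusion of $M^{-1}$ in $\mathcal Hom(\pi_*\OO_W,\OO_X)=\pi_*\omega_{W/X}$
sends a local generator to the functional $\ell(u+vt)=v$.
Since $t^2\in\OO_X$, we have $(t\ell)(u+vt)=u$, so $\ell$ generates $\omega_{W/X}$ over $\OO_W$.
Thus $\omega_{W/X}\cong\pi^*M^{-1}\cong\Lambda^{-1}$, which is the first formula in \eqref{eqn-smooth}.

Finally, for every integer $m$ the projection formula gives an exact sequence
$$0\lra M^{\otimes m}\lra\pi_*\big(\Lambda^{\otimes m}\big)\lra M^{\otimes(m+1)}\lra0.$$
So the polynomial $P(m)=\chi(X,M^{\otimes m})$ satisfies $P(m)+P(m+1)=\chi(W,\Lambda^{\otimes m})$.
Since $P(0)=\chi(\OO_X)$, the second formula follows from Definition \ref{def-eps}.
\end{proof}

\subsection{Resolution of admissible vector fields}\label{sec-resolution}

\begin{lemma}\label{lem-resolution}
Let $D\in H^0(V,T_V\otimes L)$ be admissible, with $N$ points in its zero set.
Let $\sigma_1:\,V_1\to V$ be the blow-up of these points, with exceptional divisor $E_1$.
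There is a blow-up $\sigma_2:\,W\to V_1$ of $(2^n-1)N$ distinct points of $E_1$, with exceptional divisor $E_2$,
such that $D$ extends to a nowhere vanishing section of $T_W\otimes\Lambda$. Here
$$\Lambda=\sigma^*L\otimes\OO_W(-E),\qquad \sigma=\sigma_1\circ\sigma_2,\qquad E=\sigma_2^*E_1+E_2.$$
\end{lemma}
\begin{proof}
We work over one zero $P$, with parameters as in \eqref{eqn-normal-form}.
By symmetry it is enough to consider the chart of $V_1$ given by $x_1=x$ and $x_i=xz_i$ for $i\geq 2$.
In this chart $E_1=\{x=0\}$ and $\mm_P$ generates the ideal $(x)$.
From $D(z_i)=\big(D(x_i)+z_iD(x)\big)/x$ we get
$$D(x)\equiv x^2\pmod{x^4},\qquad D(z_i)\equiv x\,(z_i^2+z_i)\pmod{x^3}.$$
So $D_1=D/x$ is regular, and
\begin{equation}\label{eqn-D1}
D_1(x)\equiv x\pmod{x^3},\qquad D_1(z_i)\equiv z_i^2+z_i\pmod{x^2}.
\end{equation}
The zeros of $D_1$ on $\{x=0\}$ are the points with all $z_i\in\mathbb F_2$.
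Taking all charts together, $D$ extends to a section of $T_{V_1}\otimes\sigma_1^*L(-E_1)$
whose zeros over $P$ are the $2^n-1$ points of $\mathbb P^{n-1}(\mathbb F_2)$.
Let $\sigma_2$ be the blow-up of these points, for all $P$.

At the zero $x=0$, $z_i=c_i\in\mathbb F_2$, use the parameters $y_1=x$ and $y_i=z_i+c_i$.
Since $z_i^2+z_i=y_i^2+y_i$, the congruences \eqref{eqn-D1} show that
$$D_1(y_i)\equiv y_i\pmod{(y_1,\dots,y_n)^2},\qquad 1\leq i\leq n.$$
This condition is symmetric in the $y_i$, so again one chart suffices, say $y_1=y$ and $y_i=yv_i$ for $i\geq 2$.
There $E_2=\{y=0\}$, and
$$D_1(y)\equiv y\pmod{y^2},\qquad D_1(v_i)=\frac{D_1(y_i)+v_iD_1(y)}{y}\equiv0\pmod y.$$
Hence $D_2=D_1/y$ is regular, and $D_2(y)=1$ along $\{y=0\}$.
So $D_2$ has no zero on $E_2$, and the lemma follows.
\end{proof}

\subsection{The contribution of a blow-up}\label{sec-local}
Consider the polynomials
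$$b_0(m)=1,\qquad b_j(m)=\binom{m+j-1}{j}=\frac{m(m+1)\cdots(m+j-1)}{j!}\quad(j\geq1).$$
Let $\psi:\,Z'\to Z$ be the blow-up of a point on a smooth projective $n$-fold,
let $G$ be its exceptional divisor, and let $J$ be a line bundle on $Z$.
The restriction of $\psi^*J(-iG)$ to $G\cong\mathbb P^{n-1}$ is $\OO(i)$, and $\chi(Z',\psi^*J)=\chi(Z,J)$.
For $m\geq0$ we therefore have
\begin{equation}\label{eqn-blow-up}
\chi\big(Z',\,\psi^*J(-mG)\big)=\chi(Z,J)-\sum_{i=0}^{m-1}\binom{i+n-1}{n-1}=\chi(Z,J)-b_n(m).
\end{equation}

\begin{lemma}\label{lem-eps}
One has $\eps(b_j)=-2^{-j-1}$ for all $j\geq 1$, and the equalities \eqref{eqn-eps-values} hold.
\end{lemma}
\begin{proof}
Clearly $\eps(1)=1/2$.
If $P(m)+P(m+1)=Q(m)$, then
$$\eps\big(Q(m+1)\big)=P(1)=Q(0)-\eps(Q).$$
Apply $\eps$ to the identity $b_j(m+1)-b_j(m)=b_{j-1}(m+1)$. Since $b_j(0)=0$ for $j\geq 1$, we obtain
$$-2\,\eps(b_j)=b_{j-1}(0)-\eps(b_{j-1}).$$
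Thus $\eps(m)=\eps(b_1)=-1/4$, and $\eps(b_j)=\eps(b_{j-1})/2$ for $j\geq 2$.
This proves the first assertion.

Now let $Q(m)=m^{2j}$ with $j\geq1$.
As $Q$ is even, $P(1-m)$ satisfies the same equation as $P(m)$, and so $P(0)=P(1)$ by uniqueness.
On the other hand $P(0)+P(1)=Q(0)=0$. Hence $\eps(m^{2j})=0$.
Finally, $m^3=6b_3-3m^2-2m$ gives $\eps(m^3)=-\frac38+\frac12=\frac18$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-quotient}}\label{sec-pf-quotient}
Let $\sigma:\,W\to V$, $E$ and $\Lambda$ be as in Lemma \ref{lem-resolution}.
By Definition \ref{def-admissible}\,(i), Lemma \ref{lem-smooth} applies to the extension of $D$.
It gives a smooth projective $n$-fold $X$ and a double cover $\pi:\,W\to X$.
Let $a$ be the composition of $X\to W^{(2)}$ with $\sigma^{(2)}:\,W^{(2)}\to B$, so that the following diagram commutes.
$$\xymatrix{
W\ar[rr]^-{\pi}\ar[d]_-{\sigma}&&X\ar[d]^-{a}\\
V\ar[rr]^-{F}&&B
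}$$
The morphism $a$ is surjective and generically finite of degree $2^{n-1}$.

We first compute the Euler characteristic.
The morphism $\sigma$ is a composition of $N+(2^n-1)N=2^nN$ blow-ups of points,
and
$$\Lambda^{\otimes m}=\sigma_2^*\big(\sigma_1^*L^{\otimes m}(-mE_1)\big)(-mE_2).$$
Applying \eqref{eqn-blow-up} to each blow-up, we get
\begin{equation}\label{eqn-hilbert}
\chi\big(W,\,\Lambda^{\otimes m}\big)=\chi\big(V,\,L^{\otimes m}\big)-2^nN\cdot b_n(m)
\end{equation}
for all $m\geq 0$, and hence as polynomials in $m$.
By \eqref{eqn-smooth} and Lemma \ref{lem-eps},
$$\chi(\OO_X)=\eps\big(\chi(V,L^{\otimes m})\big)+2^nN\cdot 2^{-n-1},$$
which is \eqref{eqn-chi}.

We turn to the volume, and use additive notation for line bundles.
Since $K_W\sim\sigma^*K_V+(n-1)E$, the first formula in \eqref{eqn-smooth} gives
\begin{equation}\label{eqn-canonical}
\pi^*K_X\sim\sigma^*(K_V+L)+(n-2)E\sim\pi^*a^*(\Theta+H)+(n-2)E.
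\end{equation}
Pushing forward by $\pi$, we obtain
$$2K_X\sim2\,a^*(\Theta+H)+\Delta,\qquad\text{where }\Delta=(n-2)\,\pi_*E.$$
The divisor $\Delta$ is effective, and $a$ maps its support to a finite set.
Let $X\overset{\rho}\lra Y\overset{\beta}\lra B$ be the Stein factorization of $a$.
Then $Y$ is normal, $\rho$ is birational, and $\beta$ is finite of degree $2^{n-1}$.
As $n\geq 2$, the divisor $\Delta$ is $\rho$-exceptional, so $\rho_*\OO_X(m\Delta)=\OO_Y$ for all $m\geq0$.
Since $\beta^*(\Theta+H)$ is ample, it follows that
$$h^0(X,\,2mK_X)=h^0\big(Y,\,2m\,\beta^*(\Theta+H)\big)=2^{n-1}(\Theta+H)^n\cdot\frac{(2m)^n}{n!}+O(m^{n-1}).$$
Odd multiples of $K_X$ do not increase the upper limit in \eqref{eqn-invariants}.
Indeed, either none of them has a section, or $m_0K_X$ is effective for some odd $m_0$,
in which case $h^0(X,mK_X)\leq h^0\big(X,(m+m_0)K_X\big)$ for all $m$.
This proves \eqref{eqn-vol}.
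\qed

\section{Examples}\label{sec-examples}
We write out the smallest fourfold and fivefold given by the construction,
and then test the formulas in dimension two.

\begin{example}
Let $C$ be any elliptic curve over $k$, and take $n=4$, $\gamma=0$, $h=3$.
The vector field on $V=C^4$ vanishes at $N=1944$ points, and $W$ is obtained by $16N$ blow-ups.
By \eqref{eqn-hilbert},
$$\chi\big(W,\,\Lambda^{\otimes m}\big)=16N\left(\frac{m^4}{24}-\binom{m+3}{4}\right)=-N\left(4m^3+\frac{22}{3}m^2+4m\right).$$
The unique polynomial $P$ for which $P(m)+P(m+1)$ equals this expression is
$$P(m)=N\left(\frac12+\frac53m-\frac23m^2-2m^3\right).$$
So $X=X_4(0,3)$ has $\chi(\omega_X)=P(0)=972$, and
$$\vol(X)=8N=15552<46656=48\,\chi(\omega_X).$$
For a curve $\Gamma$ of genus two, the fivefold $X\times\Gamma$ satisfies
$$\vol(X\times\Gamma)=155520<233280=240\,\chi(\omega_{X\times\Gamma}).$$
\end{example}

\begin{example}
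Let $X=X_2(\gamma,h)$.
By \eqref{eqn-canonical}, $K_X$ is nef, so $K_X^2=\vol(X)$.
Here $N=2h^2-2h\gamma+\gamma^2$, and \eqref{eqn-family} reads
$$K_X^2=4(h+\gamma)^2,\qquad \chi(\OO_X)=h^2+\gamma^2.$$
The second Chern number can be found independently.
The morphism $\pi$ is a universal homeomorphism, so it preserves the $\ell$-adic Euler characteristic, and
$$c_2(X)=c_2(W)=4\gamma^2+4N=8h^2-8h\gamma+8\gamma^2.$$
Thus $K_X^2+c_2(X)=12\chi(\OO_X)$, in agreement with Noether's formula.
Moreover $K_X^2-4\chi(\OO_X)=8h\gamma\geq0$, as \cite{yuan-zhang-14} requires.
Equality holds exactly when $\gamma=0$.
In that case $a:\,X\to B$ is a morphism of degree two onto an abelian surface, in agreement with \cite{gu-sun-zhou}.
\end{example}

\end{document}
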